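\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ur}{u_+}
\newcommand{\ubl}{\bar u_-}
\newcommand{\ubr}{\bar u_+}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\mean}[1]{\langle#1\rangle}

\begin{document}

\title[Viscous shocks under large time-periodic boundary data]{Global stability and drift of viscous shocks under large time-periodic boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a scalar viscous conservation law on $(-\infty,0)$ with time-periodic Dirichlet data. For every shock of speed $s\le0$ that satisfies the Oleinik condition and ends at the far-field state of a periodic boundary wave, the solution converges uniformly to the superposition of the boundary wave and a shifted shock profile. The initial perturbation and the boundary oscillation may be arbitrarily large, the boundary data need not be incoming, and the shock may be degenerate.

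For integrable perturbations, the shift converges exactly when $s<0$ and the shock is non-degenerate on the side facing the boundary. A stationary shock drifts to infinity along a path that is asymptotically independent of the initial data. For a non-degenerate shock this path is logarithmic, and we determine it up to $o(1)$. A contact of order $p$ on the boundary side produces a drift of order $t^{(p-1)/(2p-1)}$, with an explicit constant. This removes the smallness assumptions from a theorem of Y.~Yuan and settles the stationary case left open there.
\end{abstract}

\maketitle

\section{Introduction}

We are interested in the large-time behavior of the initial-boundary value problem (IBVP)
\begin{align}
\p_tu+\p_xf(u)&=\p_x^2u, && x<0,\ t>0,\label{eqn}\\
u(0,t)&=u_b(t), && t>0,\label{bc}\\
u(x,0)&=u_0(x), && x<0.\label{ic}
\end{align}
Throughout, $f\in C^2(\R)$, $u_b$ is H\"older continuous and $T$-periodic, and $u_0$ is bounded.

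Two states $\ubl>\ubr$ form a shock of speed $s$ if they satisfy the Rankine--Hugoniot and Oleinik conditions
\begin{gather}
f(\ubl)-f(\ubr)=s(\ubl-\ubr),\tag{R-H}\label{RH}\\
f_0(v):=f(v)-f(\ubr)-s(v-\ubr)<0\qquad\text{for }\ubr<v<\ubl.\tag{E}\label{E}
\end{gather}
Increasing shocks reduce to this case on replacing $u$ by $-u$ and $f(u)$ by $-f(-u)$. Equation \eqref{eqn} then has a traveling wave $\phi(x-st)$, which we fix by
\[
\phi'=f_0(\phi),\qquad \phi(\pm\infty)=\bar u_\pm,\qquad \phi(0)=\tfrac12(\ubl+\ubr).
\]
One always has $f'(\ubr)\le s\le f'(\ubl)$. The shock is \emph{non-degenerate} if both inequalities are strict.

On the whole line, the study of the stability of $\phi$ goes back to Il'in and Oleinik \cite{IO}. Freist\"uhler and Serre \cite{FS} proved stability under arbitrary $L^1$ perturbations. For non-integrable perturbations the shift need not converge; see Engelberg and Schochet \cite{ES}, Gallay and Scheel \cite{GS}, and the recent sharp results of Ding, Yuan and Yuan \cite{DYY} for uniformly convex fluxes.

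On the half-line with constant boundary data, Liu and Nishihara \cite{LN} proved that a shock moving away from the boundary is stable under small perturbations. Li and Mei \cite{LM} treated a fast diffusion analogue, and the $L^1$ stability of stationary boundary layers was studied in \cite{FS2}. Liu and Yu \cite{LY} found that the boundary pushes a stationary Burgers shock to a distance of order $\ln t$. This effect was studied further by Nishihara \cite{N} and Tsai \cite{Ts}.

Periodic boundary data generate a time-periodic solution $\ur(x,t)$, called a \emph{boundary wave}; for the Burgers equation see Fokas and Stuart \cite{FSt}. The work closest to ours is that of Y.~Yuan \cite{Y}, who studied how such a wave interacts with inviscid and viscous shocks. The viscous result \cite[Theorem 2.5]{Y} gives uniform convergence to $\phi(x-st-X_\infty)+\ur-\ubr$. It assumes that $f\in C^4$ and that the shock is non-degenerate, has speed $s<0$, and starts far from the boundary. It also requires the anti-derivative of the perturbation to be small in a weighted $H^3$ space, and the oscillation of $u_b$ to be small in $H^3$. In particular, the boundary data are incoming:
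\begin{equation}
f'(u_b(t))<0\qquad\text{for all }t.\tag{InC}\label{InC}
\end{equation}
The case $s=0$ is left open in \cite[Remark 2.6]{Y}, where the same superposition is predicted.

Here we prove convergence to the superposition for all $s\le0$ without these restrictions, and then locate the shock. The proofs apply the maximum principle to anti-derivatives and use no energy estimates. The stationary case has a specific difficulty. The boundary wave decays like $e^{\theta x}$, where $\theta$ is small for long periods. At distance $O(\ln t)$ it can therefore be much larger than the drift velocity, which is of order $1/t$. We avoid expanding this interaction by testing the equation against a periodic solution of the adjoint problem. This gives an exact identity, \eqref{identity}, from which the drift can be read off.

Section 2 states the results. Section 3 contains the comparison tools and the construction of the periodic solutions. Stability is proved in Section 4, and the shock curve is analyzed in Section 5.

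\section{Main results}

\textit{Notations.} We write $\R_-=(-\infty,0)$, $\Delta=\ubl-\ubr$, $\phi_a=\phi(\cdot-a)$ and $h^\pm=\max\{\pm h,0\}$. The average of a $T$-periodic function over one period is $\mean{h}$. The relation $h_1\sim h_2$ means $h_1/h_2\to1$. Positive constants $c,C$ may change from line to line.

\subsection{Main results for the asymptotic state}
By a \emph{boundary wave} we mean any bounded $T$-periodic solution of \eqref{eqn}, \eqref{bc}.

\begin{lemma}[Time-periodic solutions]\label{lem-per}\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item Every boundary wave $\ur$ tends to a constant $\ubr$ as $x\to-\infty$, and $\mean{f(\ur)-\p_x\ur}\equiv f(\ubr)$. For some $\theta>0$,
\begin{equation}\label{per-decay}
|\p_x\ur-f(\ur)+f(\ubr)|+|\p_t\ur|\le Ce^{\theta x},\qquad x\le-1.
\end{equation}
If $f'(\ubr)<0$, then also $|\ur-\ubr|\le Ce^{\theta x}$.
\item There is a boundary wave with values in $[\min u_b,\max u_b]$. There is only one if $f$ is nonincreasing on this interval, in particular under \eqref{InC}.
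\item If $f$ is strictly convex, $u_b$ is not constant and $f'(\mean{u_b})\le0$, then there is a boundary wave with $f'(\ubr)<0$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm-stab}
Let $\ur$ be a boundary wave with far-field state $\ubr$. Assume \eqref{RH} and \eqref{E} with $s\le0$. Let $u_0\in L^\infty(\R_-)$ satisfy $u_0(x)\to\ubl$ as $x\to-\infty$. Then there is a $C^1$ function $X(t)$, defined for large $t$, such that the solution of \eqref{eqn}--\eqref{ic} satisfies
\begin{equation}\label{conv}
\sup_{x\le0}\big|u(x,t)-\phi(x-st-X(t))-\ur(x,t)+\ubr\big|\to0\qquad\text{as }t\to\infty.
\end{equation}
Moreover, $X'(t)\to0$ and $st+X(t)\to-\infty$.
\end{theorem}

\begin{remark}
Take $f(u)=u^2/2$ and $u_b=a\sin t$ with any $a\ne0$, so that \eqref{InC} fails. Lemma \ref{lem-per}(iii) gives a boundary wave with $\ubr<0$. The theorem applies to every $\ubl\in(\ubr,-\ubr]$, including the rest state $\ubl=0$.
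\end{remark}

\subsection{Main results for the shock location}
The boundary wave enters the logarithmic drift through the constant $\beta$ of the next lemma. If $\ur$ is constant, then $\rho=e^{\lambda x}$ and $\beta=1$.

\begin{lemma}[Adjoint time-periodic solution]\label{lem-adj}
Let $\ur$ be a boundary wave with $\lambda:=-f'(\ubr)>0$. There is a unique $T$-periodic solution of
\begin{equation}\label{adj}
\rho_t+f'(\ur)\rho_x+\rho_{xx}=0,\qquad \rho(0,t)=1,\qquad \lim_{x\to-\infty}\max_t|\rho(x,t)|=0.
\end{equation}
It satisfies $|\rho|+|\rho_x|\le Ce^{\lambda x}$. There is $\beta>0$ such that $e^{-\lambda x}\rho\to\beta$ and $e^{-\lambda x}\rho_x\to\lambda\beta$ as $x\to-\infty$, uniformly in $t$.
\end{lemma}

We now consider initial data with
\begin{equation}\label{L1}
u_0-\phi\in L^1\cap L^\infty(\R_-).
\end{equation}
Then $u(\cdot,T)-\phi$ is integrable and uniformly continuous, so it vanishes at $-\infty$. Hence Theorem \ref{thm-stab} applies to these data as well.

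\begin{theorem}\label{thm-shift}
Let $\ur$, $\ubl$ and $s\le0$ be as in Theorem \ref{thm-stab}, and assume \eqref{L1}. The following hold as $t\to\infty$.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $s<0$. If $f'(\ubr)<s$, then $X(t)$ has a finite limit and \eqref{conv} also holds in the norm of $L^1(\R_-)$. If $f'(\ubr)=s$, then $X(t)\to-\infty$.
\item Let $s=0$. If $\tilde u$ is a second solution with data satisfying \eqref{L1}, and $\tilde X$ is its shift, then
\[
\norm{u(t)-\tilde u(t)}_{L^1(\R_-)}\to0,\qquad X(t)-\tilde X(t)\to0.
\]
\item Let $s=0$ and $\lambda=-f'(\ubr)>0$. Then $X(t)\sim-\lambda^{-1}\ln t$. If also $f'(\ubl)>0$, then \eqref{conv} holds in $L^1(\R_-)$ and
\begin{equation}\label{log-law}
X(t)=-\frac1\lambda\ln\big(\lambda^2A\beta\,t\big)+o(1),\qquad
A:=\lim_{\xi\to\infty}e^{\lambda\xi}\,\frac{\phi(\xi)-\ubr}{\Delta}.
\end{equation}
\item Let $s=0$. Suppose that, for some integer $p\ge2$ and some $k>0$, $f$ is $C^p$ near $\ubr$ and $f(\ubr+v)-f(\ubr)\sim-kv^p$ as $v\to0$. Then
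\begin{equation}\label{power-law}
X(t)\sim-\Big(\frac{\nu\pi}{p\,k^{1/p}\sin(\pi/p)}\Big)^{\frac p{2p-1}}
\Big(\frac{(2p-1)\,t}{(p-1)\Delta}\Big)^{\frac{p-1}{2p-1}},
\end{equation}
where $\nu=1$ if $\ur-\ubr$ decays exponentially, and $\nu=2$ otherwise.
\end{enumerate}
In particular, $X(t)$ has a finite limit if and only if $f'(\ubr)<s<0$.
\end{theorem}

\begin{remark}
The boundary data in \cite[Theorem 2.5]{Y} are H\"older continuous, and the initial data there satisfy \eqref{L1}. So the convergence proved there is a special case of (i). For the Burgers equation with $\bar u_\pm=\mp1$ and $u_b\equiv-1$, formula \eqref{log-law} reads $X(t)=-\ln t+o(1)$, in agreement with the drift found in \cite{LY}.
\end{remark}

\begin{remark}
For $p=2$ the drift \eqref{power-law} is of order $t^{1/3}$. Both values of $\nu$ occur. One has $\nu=1$ for $\ur\equiv\ubr$. For even $p$, one has $\nu=2$ for the stationary layer joining $\ubr$ to a constant $u_b$ slightly below $\ubr$.
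\end{remark}

\begin{remark}
We obtain no rate in \eqref{conv}, and no rate of divergence when $f'(\ubr)=s<0$. For degenerate stationary shocks we compute only the leading term of $X$, and only when the contact at $\ubr$ has finite order. The inviscid problem of \cite{Y} is not considered.
\end{remark}

\section{Preliminaries and time-periodic solutions}

\subsection{Anti-derivatives and comparison}
We use standard parabolic theory as in \cite{Li}. The IBVP has a unique bounded solution, and the comparison principle holds. The solution is uniformly H\"older continuous on $\{x\le0,\,t\ge1\}$. Its derivatives $u_x,u_{xx},u_t$ are bounded and uniformly H\"older continuous on $\{x\le-1,\,t\ge1\}$. If $u_0$ has a limit $\bar u$ at $-\infty$, then $u$ has the same limit, uniformly on bounded time intervals; use the barriers $\bar u\pm(\e+Ce^{x+Ct})$.

For a solution $u$ of \eqref{eqn}, the flux $f(u)-u_x$ solves the same linear equation as $u$ itself:
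\begin{equation}\label{flux}
z_t+f'(u)z_x=z_{xx}\qquad\text{for } z=f(u)-u_x\ \text{ and for }\ z=f_0(u)-u_x.
\end{equation}
This is checked in distributions, and then holds classically by Schauder estimates. The observation is well known; see for instance \cite{BB}.

Let $u^1,u^2$ be bounded solutions of \eqref{eqn}. Set $w=u^1-u^2$ and $b=\int_0^1f'(u^2+\sigma w)\,d\sigma$. Then $w_t+(bw)_x=w_{xx}$, and by Kato's inequality $w^\pm$ and $|w|$ are subsolutions of this equation. In particular \eqref{L1} persists in time, and we have the following principle.
\begin{enumerate}[label=(K)]
\item If $w\le0$ on a Lipschitz curve $x=y(t)\le0$, then $\int_{-\infty}^{y(t)}w^+dx$ is nonincreasing. If the equation for $u^1$ has a source term, this integral increases by at most the $L^1$ norm of the source over the region to the left of the curve.
\end{enumerate}

An \emph{anti-derivative} of $w$ is a function $W$ with $W_x=w$ and $W_t=w_x-bw$. It is unique up to a constant and solves
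\begin{equation}\label{anti}
W_t+bW_x=W_{xx}.
\end{equation}
If $w$ is integrable, $\int_{-\infty}^xw$ is an anti-derivative. If $u^1$ and $u^2$ both satisfy \eqref{bc}, then $W_x(0,t)=0$. In that case $W$ is $C^{2,1}$ up to $x=0$ for $t>0$, because $b$ is H\"older continuous. Moreover, $\sup_xW$ is then nonincreasing and $\inf_xW$ is nondecreasing.

\begin{lemma}\label{lem-abs}
Let $u^1,u^2$ be bounded solutions of \eqref{eqn}, \eqref{bc}, and let $R>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $w\ge0$, then $W(0,t)$ is nonincreasing and
\[
\int_{-R}^0w(x,t)\,dx\le C\,[W(0,t-T)-W(0,t+T)],\qquad t\ge2T,
\]
where $C$ depends only on $R$, $T$ and a bound for $|b|$.
\item If $w^+(\cdot,0)\in L^1(\R_-)$, then $\int_{-R}^0w^+dx\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $W(0,\cdot)=\sup_xW$, which is nonincreasing. Hence $V(x,\tau)=W(0,t-T)-W(-|x|,\tau)$ is nonnegative for $\tau\ge t-T$. It solves \eqref{anti} on $\R$, with $b$ extended as an odd function. The Harnack inequality gives
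\[
\int_{-R}^0w(x,t)\,dx\le V(-R,t)\le CV(0,t+T).
\]
For (ii), replace the initial value of $u^1$ by the maximum of the two initial values. By comparison, it suffices to treat this case, in which $w\ge0$ is integrable. Then $W(0,t)=\int_{\R_-}w$ is nonincreasing and nonnegative, so (i) gives the claim.
\end{proof}

The next lemma is a quantitative variant of Matano's lap number principle \cite{M}.

\begin{lemma}\label{lem-valley}
Let $W$ solve \eqref{anti} on $[y_1,y_2]\times[t_1,t_2]$, with $W_x(y_1,t)>0>W_x(y_2,t)$. Set
\[
d(t)=\max_{y_1\le x_1\le x_2\le x_3\le y_2}\big[\min\{W(x_1,t),W(x_3,t)\}-W(x_2,t)\big].
\]
Then $d(t_2)\le d(t_1)$.
\end{lemma}

\begin{proof}
Otherwise, for small $\delta>0$, the function $d(t)-\delta t$ attains its maximum at some $t_0>t_1$, and $d(t_0)>d(t_1)\ge0$. Choose a maximizing triple at time $t_0$ in which $x_1$ maximizes $W$ on $[y_1,x_2]$ and $x_3$ maximizes $W$ on $[x_2,y_2]$. Then $y_1<x_1<x_2<x_3<y_2$, and $x_2$ minimizes $W$ on $[x_1,x_3]$. By \eqref{anti}, $W_t\le0$ at $x_1$ and $x_3$, and $W_t\ge0$ at $x_2$. Thus $d(t_0-h)\ge d(t_0)-o(h)$ as $h\downarrow0$. This contradicts $d(t_0-h)\le d(t_0)-\delta h$.
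\end{proof}

We also quote the $L^1$ stability theorem on the line. It does not require non-degeneracy, and we use it only for Theorem \ref{thm-shift}(i) and (ii).

\begin{lemma}[\cite{FS}; see also \cite{S}]\label{lem-FS}
Assume \eqref{RH} and \eqref{E}. Let $v$ solve \eqref{eqn} on $\R$ with $v(\cdot,0)-\phi\in L^1\cap L^\infty(\R)$. Then $\norm{v(t)-\phi_{st+a}}_{L^1(\R)}\to0$, where $a=\Delta^{-1}\int_\R(v(\cdot,0)-\phi)\,dx$.
\end{lemma}

\subsection{Viscous time-periodic solutions}

\begin{proof}[Proof of Lemma \ref{lem-per}]
(i) Let $q=f(\ur)-\p_x\ur$. Since $q_x=-\p_t\ur$, the mean $\bar q=\mean q$ does not depend on $x$. For $x\le-1$ put $M(x)=\sup_{y\le x,\,t}|q(y,t)-\bar q|$. The functions $M(x)\pm(q-\bar q)$ are nonnegative periodic solutions of \eqref{flux} on $\{y<x\}$, with time average $M(x)$. By the Harnack inequality and periodicity, they are at least $cM(x)$ for $y\le x-1$, with $c$ independent of $x$. Hence $M(x-1)\le(1-c)M(x)$. Together with interior estimates, this gives $|q-\bar q|+|q_x|\le Ce^{\theta x}$.

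Consequently $m(x)=\ur(x,0)$ satisfies
\begin{equation}\label{ode-m}
m'=f(m)-\bar q+O(e^{\theta x}),\qquad |\ur-m|\le Ce^{\theta x}.
\end{equation}
Suppose $m$ has no limit at $-\infty$. Then it crosses some open interval infinitely often in both directions, which forces $f\equiv\bar q$ on that interval. But then $|m'|\le Ce^{\theta x}$ while $m$ is in the interval, so only finitely many crossings are possible. Thus $m$ has a limit $\ubr$, and $f(\ubr)=\bar q$. This proves \eqref{per-decay}. If $f'(\ubr)<0$, then $|m-\ubr|'\le Ce^{\theta x}$ near $-\infty$, and integration from $-\infty$ gives the last claim.

(ii) Let $\underline u$ and $\overline u$ solve the IBVP with the constant initial values $\min u_b$ and $\max u_b$. By comparison, $\underline u(\cdot,\cdot+nT)$ increases with $n$ and $\overline u(\cdot,\cdot+nT)$ decreases. Their limits are boundary waves $u^1\le u^2$, with far-field states $\bar u^1\le\bar u^2$. Every boundary wave with values in $[\min u_b,\max u_b]$ lies between them. By (i), an anti-derivative $W$ of $u^2-u^1$ satisfies
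\[
W(0,t)-W(0,t+T)=T[f(\bar u^2)-f(\bar u^1)].
\]
If $f$ is nonincreasing this is nonpositive, and Lemma \ref{lem-abs}(i) gives $u^1=u^2$.

(iii) Suppose that $f'(\bar u^1)\ge0$. Then $f$ has a minimum point $u_*$, and $\min u_b<\mean{u_b}\le u_*\le\bar u^1$.

If $\bar u^1=u_*$, then $\mean{u^1}'=\mean{f(u^1)}-f(u_*)$ is nonnegative, and it is positive near $x=0$. This gives $\mean{u_b}>u_*$, a contradiction.

If $\bar u^1>u_*$, let $W$ be an anti-derivative of $\underline u-u_*$. Then $W_x<0$ near $-\infty$, and $W_x(-R,t)>0$ for some $R$ and all large $t$. So $\min_{x\le-R}W$ is eventually nondecreasing. This contradicts $W(-R,t)/t\to f(u_*)-f(\bar u^1)<0$.
\end{proof}

\subsection{Adjoint time-periodic solutions}

\begin{proof}[Proof of Lemma \ref{lem-adj}]
Uniqueness follows from the strong maximum principle. For existence, choose $\zeta(x)=Ce^{\theta x}\ge|f'(\ur)+\lambda|$ and define $\rho_\pm(x)$ by
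\[
\rho_\pm''=(\lambda\mp\zeta)\rho_\pm',\qquad\rho_\pm(-\infty)=0,\qquad\rho_\pm(0)=1.
\]
These functions are increasing, and $ce^{\lambda x}\le\rho_\pm\le Ce^{\lambda x}$. Since $\rho_+'/\rho_-'$ is decreasing and the end values agree, $\rho_-\le\rho_+$. After time reversal, $\rho_-$ is a subsolution of \eqref{adj} and $\rho_+$ is a supersolution. Monotone iteration over periods, as above, yields a periodic solution $\rho$ between them. Schauder estimates give $|\rho_x|\le Ce^{\lambda x}$.

The function $h=e^{-\lambda x}\rho$ satisfies $c\le h\le C$ and
\[
h_t+h_{xx}+\lambda h_x=-(f'(\ur)+\lambda)(h_x+\lambda h)=O(e^{\theta x}).
\]
Averaging in time shows that $\mean h'+\lambda\mean h$ has a limit at $-\infty$, which we call $\lambda\beta$. Along any sequence $x_n\to-\infty$, a subsequence of $h(x_n+\cdot,\cdot)$ converges locally uniformly, together with its $x$-derivative. The limit is a bounded periodic solution of $h_t+h_{xx}+\lambda h_x=0$ on $\R^2$. Expanding in a Fourier series in $t$ shows that it is constant, and the constant must be $\beta$. Hence $h\to\beta\ge c$ and $h_x\to0$.
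\end{proof}

\section{Stability of the viscous shock}

From now on we subtract constants from $u$ and $f$ so that
\[
\ubr=0,\qquad f(0)=0,\qquad\ubl=\Delta,\qquad f_0(v)=f(v)-sv.
\]
An anti-derivative $W$ of $u-\ur$ then solves
\begin{equation}\label{HJ}
W_t+g(x,t,W_x)=W_{xx},\qquad W_x(0,t)=0,
\end{equation}
where $g(x,t,v):=f(\ur(x,t)+v)-f(\ur(x,t))$. We fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The assumptions of Theorem \ref{thm-stab} are in force.

\subsection{Behavior near the boundary}

\begin{proposition}\label{prop-loc}
As $t\to\infty$, $u-\ur\to0$ uniformly on bounded subsets of $(-\infty,0]$.
\end{proposition}

\begin{proof}
Fix $R>0$. The function $(\ur(\cdot,0)-u_0)^+$ has bounded support, so Lemma \ref{lem-abs}(ii) gives $\int_{-R}^0(\ur-u)^+dx\to0$.

For the other direction, let $\e\in(0,1)$ and $w_0(x)=(\Delta+\e)\chi(x/\ell)$. By \eqref{E} and $s\le0$, we have $f\le0$ on $[0,\Delta]$, hence $f\le C\e$ on $[0,\Delta+\e]$. As $\ell\to\infty$, $\ur$ tends to $0$ uniformly on the support of $w_0$. So for large $\ell$,
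\[
g(x,t,w_0)-w_0'\le C_0\e,
\]
with $C_0$ independent of $\e$.

Let $u^\e$ solve the IBVP with initial value $\ur(\cdot,0)+w_0$, and let $W$ be an anti-derivative of $u^\e-\ur\ge0$. The last inequality says that $W(x,0)-C_0\e t$ is a subsolution of \eqref{HJ}. Hence $W(\cdot,T)-W(\cdot,0)\ge-C_0\e T$. The function $W(\cdot,t+T)-W(\cdot,t)$ is an anti-derivative of $u^\e(\cdot,t+T)-u^\e(\cdot,t)$, so this lower bound persists for all $t$. By Lemma \ref{lem-abs}(i),
\[
\int_{-R}^0(u^\e-\ur)\,dx\le C\e\qquad\text{for }t\ge2T,
\]
with $C$ independent of $\e$. Also $(u_0-u^\e(\cdot,0))^+$ has bounded support, so $\int_{-R}^0(u-u^\e)^+dx\to0$. Since $\e$ is arbitrary, $u-\ur\to0$ in $L^1(-R,0)$. Equicontinuity makes the convergence uniform.
\end{proof}

\subsection{Behavior away from the boundary}
Let $\Omega$ be the set of all limits in $C^{2,1}_{\rm loc}(\R^2)$ of $u(x_n+\cdot,t_n+\cdot)$, where $x_n\to-\infty$ and $t_n\to\infty$. Limit sets of this kind are studied for the Cauchy problem in \cite{GS}. The set $\Omega$ is nonempty, compact and invariant under translations in $x$ and $t$. It consists of bounded entire solutions of \eqref{eqn}.

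By Proposition \ref{prop-loc}, for every $\e>0$ and every large $R$ there is $t_*$ with
\begin{equation}\label{small}
|u(-R,t)|<\e\qquad\text{for }t\ge t_*.
\end{equation}

\begin{lemma}\label{lem-range}
Every $v\in\Omega$ satisfies $0\le v\le\Delta$.
\end{lemma}

\begin{proof}
Let $\sigma=\max_{v\in\Omega}v(0,0)$. By translation invariance, a maximizer $v$ has a global maximum at $(0,0)$. The strong maximum principle gives $v(\cdot,0)\equiv\sigma$. Suppose $\sigma>\Delta$, and pick $\sigma'\in(\Delta,\sigma)$. By \eqref{small} and (K), $\int_{-\infty}^{-R}(u-\sigma')^+dx$ is bounded for large $t$. This is incompatible with $v(\cdot,0)\equiv\sigma$. The lower bound is proved in the same way.
\end{proof}

The next lemma prevents the transition from $\Delta$ to $0$ from splitting into distant pieces.

\begin{lemma}\label{lem-plateau}
There are no $v\in\Omega$ and $\eta>0$ with $\eta\le v(\cdot,0)\le\Delta-\eta$ on $\R$.
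\end{lemma}

\begin{proof}
Suppose that such a $v$ is the limit along $(x_n,t_n)$. For small $\e\in(0,\eta/4)$, let $\psi$ solve \eqref{eqn} on $\R$ with initial value $\e+(1-2\e/\Delta)\phi$. At each time, $\psi$ decreases from $\Delta-\e$ to $\e$. The bound $|f_0(\psi)-\psi_x|\le C\e$ holds initially, and by \eqref{flux} it holds for all time. By \eqref{E}, we can therefore fix $\e$ so that $\psi_x\le-c$ wherever $\eta/4\le\psi\le\Delta-\eta/4$. Hence there are a constant $K$ and spatial translates $\psi_n$ of $\psi$ such that
\[
\psi_n(x,t_n)\ge\Delta-\tfrac\eta4\ \text{ for }x\le x_n-K,\qquad
\psi_n(x,t_n)\le\tfrac\eta4\ \text{ for }x\ge x_n+K.
\]

Take $R,t_*$ as in \eqref{small}, and fix $N>K$. For large $n$ choose $y_n<x_n-N$ with $u(y_n,t)>\Delta-\e$ on $[t_*,t_n]$. Lemma \ref{lem-valley} applies to an anti-derivative of $u-\psi_n$ on $[y_n,-R]\times[t_*,t_n]$. It gives
\[
d(t_n)\le d(t_*)\le\int_{-\infty}^{-R}(\Delta-\e-u(x,t_*))^+dx.
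\]
The right side is finite and independent of $n$ and $N$.

On the other hand, for large $n$ we have $\eta/2\le u(\cdot,t_n)\le\Delta-\eta/2$ on $[x_n-N,x_n+N]$. The triple $(x_n-N,x_n,x_n+N)$ then shows that $d(t_n)\ge\eta(N-K)/4-K\Delta$. For large $N$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
\underline{Step 1. The limit set.} Let $\sigma$ be the maximum or the minimum of $(f_0(v)-v_x)(0,0)$ over $\Omega$, attained at $v$. By \eqref{flux} and the strong maximum principle, $v_x=f_0(v)-\sigma$ at $t=0$. So $v(\cdot,0)$ is monotone, and its limits at $\pm\infty$ are roots of $f_0=\sigma$ in $[0,\Delta]$. If $\sigma\ne0$, both roots lie in $(0,\Delta)$, contrary to Lemma \ref{lem-plateau}. Thus every $v\in\Omega$ satisfies $v_x=f_0(v)$, and hence $v_t=-sv_x$. We conclude that
\begin{equation}\label{omega}
\Omega\subset\{0,\Delta\}\cup\{\phi(x-st-a):a\in\R\}.
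\end{equation}

\underline{Step 2. The shock curve.} By \eqref{omega}, there are $R$ and $t_*$ such that $u_x<0$ at every point with $x\le-R$, $t\ge t_*$ and $u=\Delta/2$. We may also assume that $|\ur|<\Delta/4$ for $x\le-R$, and that $u(-R,t)<\Delta/2$ for $t\ge t_*$. Then, for $t\ge t_*$, there is exactly one $Y(t)<-R$ with
\begin{equation}\label{defY}
u(Y(t),t)=\Delta/2,
\end{equation}
and $Y$ is $C^1$. Proposition \ref{prop-loc} gives $Y(t)\to-\infty$. Every limit along $(Y(t_n),t_n)$ equals $\phi(x-st)$, so $Y'=-u_t/u_x\to s$. We set $X(t)=Y(t)-st$.

\underline{Step 3. Uniform convergence.} It suffices to check \eqref{conv} along a subsequence of any sequence $(x_n,t_n)$ with $t_n\to\infty$. If $x_n$ is bounded, this is Proposition \ref{prop-loc}. Otherwise we may assume that $x_n\to-\infty$, that $x_n-Y(t_n)\to\xi\in[-\infty,\infty]$, and that the translates of $u$ converge to some $v\in\Omega$.

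If $\xi$ is finite, then $v(-\xi,0)=\Delta/2$, so $v(0,0)=\phi(\xi)$. If $\xi=+\infty$, then $v(\cdot,0)\le\Delta/2$, so $v=0$. If $\xi=-\infty$, then $v(\cdot,0)\ge\Delta/2$, so $v=\Delta$. Since $\ur(x_n,t_n)\to0$, this proves \eqref{conv}.
\end{proof}

\section{Estimates on the shock curve}

We now assume \eqref{L1}. Unless stated otherwise, $w=u-\ur$. We keep $Y=st+X$ and $t_*$ from \eqref{defY}.

\subsection{Decay between the shock and the boundary}

\begin{lemma}\label{lem-weight}
Let $\lambda=-f'(0)>0$ and $0<\alpha<\lambda$. For $x\le0$ and large $t$,
\[
|w(x,t)|\le Ce^{-\alpha x-ct}\ \text{ if }s<0,\qquad
|w(x,t)|\le Ce^{-\alpha(x-X(t))}\ \text{ if }s=0.
\]
\end{lemma}

\begin{proof}
Let $B$ be a bound for $|b|$. By \eqref{conv}, there is $R$ such that $b\le-(\lambda+\alpha)/2$ for $Y+R\le x\le-R$ and large $t$. Define a continuous weight by $\omega=e^{\alpha x}$ for $x\le-R$ and $\omega=c_0(2-e^{(B+1)x})$ on $[-R,0]$. Then $\omega'$ jumps downward at $-R$. For some $\gamma>0$, we have $\omega''+b\omega'\le-\gamma\omega$ on $(Y+R,-R)$ and on $(-R,0)$.

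Test Kato's inequality with $\omega$. The corner and the boundary $x=0$ contribute nonpositive terms. So $I(t)=\int_{\R_-}\omega|w|\,dx$ satisfies
\[
I'\le-\gamma I+Ce^{\alpha Y}.
\]
Since $Y'\to s$, we get $I\le Ce^{-ct}$ if $s<0$, and $I\le Ce^{\alpha Y}$ if $s=0$. Extended by zero to $x>0$, the function $|w|$ remains a subsolution. The local $L^1$--$L^\infty$ estimate for subsolutions gives $|w(x,t)|\le Ce^{-\alpha x}\sup_{[t-1,t]}I$.
\end{proof}

\subsection{Moving shocks}

\begin{proof}[Proof of Theorem \ref{thm-shift}\,{\rm(i)}]
Here $f'(0)\le s<0$. By Lemma \ref{lem-weight}, for small $\delta\in(0,|s|/2)$ we have $|w|\le Ce^{-ct}$ on $[-\delta t-3,0]$. Since $\ur$ decays exponentially, interior estimates give $|u|+|u_x|\le Ce^{-ct}$ on the strip $-2\le x+\delta t\le-1$.

Set $v=\chi(x+\delta t)u$, extended by zero to $\R$. The residual $v_t+f(v)_x-v_{xx}$ is supported in that strip, where it is $O(|u|+|u_x|)$. Let $v^\tau$ solve \eqref{eqn} on $\R$ with $v^\tau(\tau)=v(\tau)$. By $L^1$ contraction and the identity $w-v=(1-\chi)w-\chi\ur$,
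\begin{equation}\label{scatter}
\norm{w(t)-v(t)}_{L^1(\R_-)}+\norm{v(t)-v^\tau(t)}_{L^1(\R)}\le Ce^{-c\tau}
\end{equation}
for all large $\tau$ and all $t\ge\tau$.

Suppose $f'(0)<s$. Then $\phi\in L^1(0,\infty)$, so Lemma \ref{lem-FS} applies to $v^\tau$. It gives $a_\tau$ with
\[
\limsup_{t\to\infty}\norm{v(t)-\phi_{st+a_\tau}}_{L^1(\R)}\le Ce^{-c\tau}.
\]
Since $\norm{\phi_a-\phi_{a'}}_{L^1(\R)}=\Delta|a-a'|$, the numbers $a_\tau$ converge to some $X_\infty$, and $\norm{w(t)-\phi_{st+X_\infty}}_{L^1(\R_-)}\to0$. Comparing this with \eqref{conv} on $[st,st+1]$ gives $X(t)\to X_\infty$.

Suppose $f'(0)=s$. Then $|f_0(\sigma)|\le C\sigma^2$, so $\int_0^\infty\phi=\int_0^{\Delta/2}\sigma|f_0(\sigma)|^{-1}d\sigma=\infty$. Fix $\tau$. For each $N$, the function $\max\{v(\tau),\phi_{-N}\}-\phi$ is integrable on $\R$. By monotone convergence, its integral tends to $-\infty$ as $N\to\infty$. Comparison, Lemma \ref{lem-FS} and \eqref{scatter} therefore give $a_N\to-\infty$ with
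\[
\limsup_{t\to\infty}\int_{\R_-}(w-\phi_{st+a_N})^+dx\le C,
\]
where $C$ is independent of $N$. If $X(t_n)\ge a$ along a sequence $t_n\to\infty$, then \eqref{conv} and Fatou's lemma bound the left side below by $\Delta(a-a_N)$. This is impossible for large $N$. Hence $X(t)\to-\infty$.
\end{proof}

\subsection{Stationary shocks and the mass balance}
In the rest of the paper $s=0$, so that $f=f_0$ and $Y=X$. Put $L=-X$ and
\[
V(x,t)=\int_{-\infty}^x(u-\phi)\,dy,\qquad E(t)=\int_{-\infty}^{X(t)}|u-\phi_{X(t)}|\,dx.
\]
Let $P$ be an anti-derivative of $\ur-0$. It is $T$-periodic by Lemma \ref{lem-per}(i). When $f'(0)<0$ we take $P=\int_{-\infty}^x\ur$. The function $\int_0^x\phi$ is an anti-derivative of $\phi-0$. Hence $W=V-P+\int_0^x\phi$ is an anti-derivative of $w$, and
\begin{equation}\label{mass}
W(0,t)=V(0,t)-P(0,t)=\int_{\R_-}(u-\phi_X)\,dx-\Delta L+\int_0^L\phi\,d\xi-P(0,t).
\end{equation}
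Since $u=\Delta/2\le\phi$ on $x=X(t)$, (K) gives
\begin{equation}\label{C1}
\int_{-\infty}^{X(t)}(u-\phi)^+dx\le C_1\qquad\text{for }t\ge t_*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-shift}\,{\rm(ii)}]
We first show that the integral in \eqref{C1} tends to zero. Fix $a<-(C_1+1)/\Delta$. Choose $\tau\ge t_*$ such that $X(t)<a$ for $t\ge\tau$ and $\int_{-\infty}^{X(\tau)}(\phi-\phi_a)\le1$. Let $v$ solve \eqref{eqn} on $\R$ with
\[
v(\tau)=\phi_a+(u(\tau)-\phi_a)^+\mathbf 1_{\{x<X(\tau)\}}.
\]
Then $\int_\R(v(\tau)-\phi)\le\Delta a+C_1+1<0$, so Lemma \ref{lem-FS} gives $\int_\R(v-\phi)^+\to0$. On $x=X(t)$ we have $v\ge\phi_a>\Delta/2=u$. By (K), $u\le v$ for $x\le X(t)$, and the claim follows.

With $R$ as in \eqref{defY}, we have $u\le\Delta/2\le\phi$ on $[X,-R]$. For $x$ in a bounded set, \eqref{conv} gives $\int_X^x(u-\phi)=-\Delta L+o(L)$. Therefore
\begin{equation}\label{Vlim}
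\limsup_{t\to\infty}\,\sup_xV\le0,\qquad V\to-\infty\ \text{ uniformly on bounded sets of }x.
\end{equation}

By passing to the maximum and minimum of the two initial values, we may assume $u\ge\tilde u$. Define $\tilde V,\tilde W$ from $\tilde u$, and let $\e>0$. The function $\tilde V(\cdot,0)$ is bounded and vanishes at $-\infty$. So \eqref{Vlim} gives an integer $N$ with $V(\cdot,NT)\le\tilde V(\cdot,0)+\e$. By the maximum principle, $V(\cdot,t+NT)\le\tilde V(\cdot,t)+\e$ for all $t\ge0$. Hence
\begin{align*}
\norm{(u-\tilde u)(t+NT)}_{L^1(\R_-)}&=(V-\tilde V)(0,t+NT)\\
&\le\e+\tilde W(0,t)-\tilde W(0,t+NT).
\end{align*}
By Proposition \ref{prop-loc} and interior estimates, both $\tilde W_t(-1,t)$ and $\tilde W(0,t)-\tilde W(-1,t)$ tend to zero. So the right side tends to $\e$, which proves the $L^1$ convergence. Comparing with \eqref{conv} on $[X,X+1]$ gives $X-\tilde X\to0$.
\end{proof}

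Next we show that the mass determines the position of the shock. Set
\[
\Lambda(t)=-\Delta^{-1}\max_{x\le0}W(x,t).
\]
This function is continuous and nondecreasing. By (K),
\begin{equation}\label{Lam}
0\le\max_xW-W(0,t)\le\int_{\R_-}w^-dx\le C.
\end{equation}

\begin{lemma}\label{lem-mass}
We have $\Lambda(t)\sim L(t)$. If $f'(\Delta)>0$, then also $E(t)\to0$.
\end{lemma}

\begin{proof}
Let $L^*(t)=\max_{[t_*,t]}L$. Fix $K>0$ and put $\e_K=\Delta-\phi(-K)$. By \eqref{C1},
\[
\int_{-\infty}^{X-K}(u-\phi_X)^+dx\le C_1+\int_{X-K}^{-K}(\Delta-\phi)\,d\xi\le C_1+\e_KL.
\]
For the negative part, use \eqref{conv} to choose $t_K\ge t_*$ such that $u(x,\tau)\ge\phi(-K)$ for $x\le X(\tau)-K-1$ and $\tau\ge t_K$. For $\tau\in[t_K,t]$ set $a(\tau)=\min_{[\tau,t]}X-1$, a nondecreasing Lipschitz function. Then $\phi_{a(\tau)}$ solves \eqref{eqn} with source $-a'\phi_a'$, whose integral over $x\le a-K$ is $\e_Ka'$. Applying (K) on the curve $x=a(\tau)-K$ gives
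\[
\int_{-\infty}^{X-K-1}(\phi_{X-1}-u)^+dx\le\norm{\phi-u(t_K)}_{L^1(\R_-)}+\e_KL^*.
\]
Thus $E\le C_K+2\e_KL^*$ for every $K$, so $E=o(L^*)$. By \eqref{conv}, \eqref{mass} and \eqref{Lam}, we get $\Lambda=L+o(L^*)$. Apply this at a time $\tau\le t$ with $L(\tau)=L^*(t)$. It gives $\Lambda(t)\ge\Lambda(\tau)=(1+o(1))L^*(t)$. Hence $L\sim L^*\sim\Lambda$.

Now let $f'(\Delta)>0$, so that $u-\Delta$ is integrable. Let $b$ be the coefficient associated with the pair $(u,\Delta)$. Choose $\gamma>0$, $K_0$ and $t_0$ such that, for $\tau\ge t_0$, we have $|X'|\le\gamma$ and $b\ge3\gamma$ on $x\le X-K_0$. For $K>K_0$ and $\tau\in[t_0,t]$ set
\[
\omega(x,\tau)=\min\{1,e^{-\gamma(x-y(\tau))}\},\qquad y(\tau)=X(\tau)-K-\gamma(t-\tau).
\]
Since $y'\le2\gamma$, we have $\omega_\tau+b\omega_x+\omega_{xx}\le0$ in distributions on $x<X-K_0$. Test Kato's inequality for $|u-\Delta|$ with $\omega$ on this region. The terms on $x=X-K_0$ are $O(e^{-\gamma K-\gamma^2(t-\tau)})$. Hence
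\[
\int_{-\infty}^{X(t)-K}|u-\Delta|\,dx\le\int_{\R_-}\omega(x,t_0)|u(x,t_0)-\Delta|\,dx+Ce^{-\gamma K}.
\]
As $t\to\infty$ we have $y(t_0)\to-\infty$, so the integral on the right tends to zero. With \eqref{conv}, this gives $\limsup E\le Ce^{-\gamma K}+\int_{-\infty}^{-K}(\Delta-\phi)$. Let $K\to\infty$.
\end{proof}

\subsection{The logarithmic drift}

\begin{proof}[Proof of Theorem \ref{thm-shift}\,{\rm(iii)}]
The limit $A$ exists and is positive, since $(\ln(e^{\lambda\xi}\phi))'=O(\phi)$ is integrable on $(0,\infty)$. Write
\[
w_t+(f'(\ur)w+Q)_x=w_{xx},\qquad Q=f(\ur+w)-f(\ur)-f'(\ur)w=O(w^2).
\]
Multiply by the solution $\rho$ of \eqref{adj} and integrate by parts. Since $w(0,t)=0$ and $\rho(0,t)=1$,
\[
\frac d{dt}\int_{\R_-}\rho w\,dx=w_x(0,t)+\int_{\R_-}\rho_xQ\,dx.
\]
We also have $W_t(0,t)=w_x(0,t)$. The unknown boundary flux therefore cancels in
\begin{equation}\label{identity}
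Z(t):=\frac1\Delta\Big(W(0,t)-\int_{\R_-}\rho w\,dx\Big),\qquad
Z'(t)=-\frac1\Delta\int_{\R_-}\rho_xQ\,dx.
\end{equation}

In the variable $\xi=x-X(t)$,
\[
e^{-\lambda X}\int_{\R_-}\rho_xQ\,dx=\int_{-\infty}^{L}e^{\lambda\xi}\,(e^{-\lambda x}\rho_x)\,Q\,d\xi.
\]
By Lemma \ref{lem-weight} with $\alpha=3\lambda/4$, the integrand is bounded by $C\min\{e^{\lambda\xi},e^{-\lambda\xi/2}\}$. By \eqref{conv} and Lemma \ref{lem-adj}, it converges for each $\xi$ to
\[
\lambda\beta e^{\lambda\xi}(f(\phi)+\lambda\phi)=\lambda\beta(e^{\lambda\xi}\phi)'.
\]
The integral of this limit over $\R$ is $\lambda\beta A\Delta$. Dominated convergence gives
\begin{equation}\label{Zode}
Z'=-(\lambda A\beta+o(1))\,e^{\lambda X}.
\end{equation}

Proposition \ref{prop-loc} implies $\int\rho w\to0$. So $Z\sim X$ by \eqref{Lam} and Lemma \ref{lem-mass}. For each $\e\in(0,1)$ and large $t$, \eqref{Zode} now yields
\[
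(e^{-\lambda(1+\e)Z})'\ge c,\qquad(e^{-\lambda(1-\e)Z})'\le C.
\]
Hence $X\sim Z\sim-\lambda^{-1}\ln t$.

Finally let $f'(\Delta)>0$. Then $\norm{w-\phi_X}_{L^1(\R_-)}\to0$. On $x<X$ this follows from $E\to0$ and the integrability of $\ur$. On $x>X$ it follows from \eqref{conv} and Lemma \ref{lem-weight}. Since $P(0,t)=\int_{\R_-}\ur$, identity \eqref{mass} gives $Z=X+Z_0+o(1)$ with $Z_0=\Delta^{-1}\int_0^\infty\phi$. Then \eqref{Zode} says that $(e^{-\lambda(Z-Z_0)})'\to\lambda^2A\beta$. Integration proves \eqref{log-law}.
\end{proof}

\subsection{The algebraic drift}
Assume the hypotheses of Theorem \ref{thm-shift}(iv). Put $r=1/(p-1)$, so that $pr=r+1$.

\begin{lemma}\label{lem-tail}
Either $\ur$ decays exponentially, or $p$ is even and $|x|^r\ur\to-(r/k)^r$ as $x\to-\infty$, uniformly in $t$.
\end{lemma}

\begin{proof}
We use \eqref{ode-m} with $\bar q=0$. If the decay is not exponential, then $|m(x)|>e^{\theta x/(2p)}$ at points arbitrarily far to the left. Wherever this inequality holds, $e^{\theta x}\le|m|^{2p}$, and so $m'=-(k+o(1))m^p=o(|m|)$. The inequality therefore persists to the left of any sufficiently distant such point. It follows that $(m^{1-p})'\to k/r$, so $m^{1-p}\sim kx/r<0$. This gives the second alternative.
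\end{proof}

Set $\kappa=0$ in the first case and $\kappa=(r/k)^r$ in the second. Define
\[
\eta_*=\nu\int_0^\infty\frac{d\sigma}{1+k\sigma^p}=\frac{\nu\pi}{p\,k^{1/p}\sin(\pi/p)}.
\]
We construct barriers for \eqref{HJ} with time-independent slopes. Let $G(x,v)$ denote either $\max_tg(x,t,v)$ or $\min_tg(x,t,v)$.

\begin{lemma}\label{lem-barrier}
Let $J=\ell^{-pr}$, and let $h$ solve $h'(y)=J-G(-y,h)$ with $h(0)=0$. For large $\ell$, $h$ is nonnegative and reaches $\Delta/2$ at a first point $y_\ell$. As $\ell\to\infty$,
\[
y_\ell\sim\eta_*\ell,\qquad\int_0^{y_\ell}h\,dy=o(\ell).
\]
\end{lemma}

\begin{proof}
Since $G(x,0)=0$, we have $h>0$ for $y>0$. There is $R$ such that
\[
-G(-y,v)\le\Big(\frac1{4y}+Cv^{p-1}\Big)v\qquad\text{for }y\ge R,\ 0\le v\le\Delta/2.
\]
Indeed, $-g=-\int_0^vf'(\ur+\sigma)\,d\sigma$ and $|f'(\sigma)|\le C|\sigma|^{p-1}$, which suffices if $\kappa=0$. If $\kappa>0$, we use in addition that $\ur<0$ far from the boundary and that $f'\ge0$ just below $0$.

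On $[0,R]$, Gronwall's inequality gives $h\le C_2Jy$, and we may take $C_2\ge3$. At a point $y\in[R,\delta\ell]$ where $h=C_2Jy$, we have
\[
h'\le J+\tfrac14C_2J+CC_2^p\delta^pJ<C_2J,
\]
provided $\delta>0$ is small. So $h\le C_2Jy$ on $[0,\delta\ell]$.

The rescaled function $H_\ell(\eta)=\ell^rh(\ell\eta)$ thus satisfies $0\le H_\ell\le C_2\eta$ on $[0,\delta]$, and it solves $H'=1-\ell^{pr}G(-\ell\eta,\ell^{-r}H)$. By Lemma \ref{lem-tail}, the right side converges, locally uniformly in $\eta>0$ and $H\ge0$, to
\[
1+k(H-\kappa\eta^{-r})^p-k(-\kappa\eta^{-r})^p.
\]
Let $H$ be a subsequential limit on $(0,\delta]$, and put $U=H-\kappa\eta^{-r}$. Since $k(-\kappa)^p=r\kappa$, we get $U'=1+kU^p$. Also $U(0+)=0$ if $\nu=1$, and $U(0+)=-\infty$ if $\nu=2$. This determines $U$, which blows up exactly at $\eta_*$. By continuous dependence, $H_\ell\to H$ locally uniformly on $(0,\eta_*)$.

For $y\ge\eta_*\ell/2$ we have $|\ur(-y,t)|\le C\ell^{-r}$. By \eqref{E} and the contact assumption, $-f(\sigma)\ge c\sigma^p$ on $[0,3\Delta/4]$. So for all large $K$ and such $y$,
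\[
-G(-y,v)\ge cv^p\qquad\text{whenever }K\ell^{-r}\le v\le\Delta/2,
\]
with $c$ independent of $K$. Choose $\eta_K<\eta_*$ with $H(\eta_K)=2K$. For large $\ell$, we then have $h'\ge ch^p$ from $\eta_K\ell$ until $h$ reaches $\Delta/2$. Hence
\[
\eta_K\ell\le y_\ell\le(\eta_K+CK^{1-p})\ell.
\]
Moreover $h\le C_K\ell^{-r}$ on $[0,\eta_K\ell]$. Since $\eta_K\to\eta_*$ as $K\to\infty$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shift}\,{\rm(iv)}]
On $[-y_\ell,0]$ define $S(x,t)=-Jt-\int_0^{-x}h\,dy$. Then
\[
S_t+g(x,t,S_x)-S_{xx}=g(x,t,S_x)-G(x,S_x),
\]
with $S_x(0,t)=0$ and $S_x(-y_\ell,t)=\Delta/2$. So $S$ is a subsolution of \eqref{HJ} for $G=\max_tg$, and a supersolution for $G=\min_tg$. In both cases $S=-Jt+o(\ell)$, uniformly.

Let $t(n)$ be the first time at which $\Lambda=n$. Fix a small $\e>0$. Consider the time interval $[t(n),t((1+\e)n)]$, and call its length $D_n$. By Lemma \ref{lem-mass}, on this interval $n-o(n)\le L\le(1+\e)n+o(n)$.

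First take the subsolution with $\eta_*\ell=(1-\e)n$. By \eqref{conv}, $W_x=o(1)$ on $[-y_\ell,0]$, so $W=-\Delta\Lambda+o(n)$ there. Also $(W-S)_x$ is negative at $-y_\ell$ and zero at $0$. Hence $\min_{[-y_\ell,0]}(W-S)$ is nondecreasing, and
\[
\Big(\frac{\eta_*}{(1-\e)n}\Big)^{pr}D_n\ge\e\Delta n-o(n).
\]

Next take the supersolution with $\eta_*\ell=(1+2\e)n$. Now $W_x=\Delta+o(1)>S_x$ at $-y_\ell$, so $\max_{[-y_\ell,0]}(W-S)$ is nonincreasing. By \eqref{Lam}, $\max_{[-y_\ell,0]}W=-\Delta\Lambda+O(1)$. Therefore
\[
\Big(\frac{\eta_*}{(1+2\e)n}\Big)^{pr}D_n\le\e\Delta n+o(n).
\]

Together these bounds give, for all large $n$,
\[
D_n=(1+O(\e))\,\Delta\int_n^{(1+\e)n}(y/\eta_*)^{pr}dy.
\]
Sum over $n=(1+\e)^j$, use the monotonicity of $\Lambda$, and let $\e\to0$. We obtain
\[
t\sim\frac{\Delta\,\Lambda(t)^{pr+1}}{(pr+1)\,\eta_*^{pr}}.
\]
Since $pr+1=(2p-1)/(p-1)$ and $X\sim-\Lambda$, this is \eqref{power-law}.
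\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} S.~Bianchini and A.~Bressan, \emph{On a Lyapunov functional relating shortening curves and viscous conservation laws}, Nonlinear Anal. 51 (2002).

\bibitem{DYY} Z.~Ding, Q.~Yuan and Y.~Yuan, \emph{Global stability of scalar shocks: a sharp criterion, estimates uniform in viscosity, and shock shifts}, arXiv:2612.36475.

\bibitem{ES} S.~Engelberg and S.~Schochet, \emph{Nonintegrable perturbations of scalar viscous shock profiles}, Asymptot. Anal. 48 (2006).

\bibitem{FSt} A.~S.~Fokas and J.~T.~Stuart, \emph{The time periodic solution of the Burgers equation on the half-line and an application to steady streaming}, arXiv:nlin/0412009.

\bibitem{FS} H.~Freist\"uhler and D.~Serre, \emph{$L^1$ stability of shock waves in scalar viscous conservation laws}, Comm. Pure Appl. Math. 51 (1998).

\bibitem{FS2} H.~Freist\"uhler and D.~Serre, \emph{The $L^1$-stability of boundary layers for scalar viscous conservation laws}, J. Dynam. Differential Equations 13 (2001).

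\bibitem{GS} T.~Gallay and A.~Scheel, \emph{Viscous shocks and long-time behavior of scalar conservation laws}, arXiv:2306.13341.

\bibitem{IO} A.~M.~Il'in and O.~A.~Oleinik, \emph{Asymptotic behavior of solutions of the Cauchy problem for some quasilinear equations for large values of the time}, Mat. Sb. 51 (1960).

\bibitem{LM} X.~Li and M.~Mei, \emph{Convergence to shock profiles for Burgers equation with singular fast-diffusion and boundary effect}, arXiv:2601.15900.

\bibitem{Li} G.~M.~Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{LN} T.-P.~Liu and K.~Nishihara, \emph{Asymptotic behavior for scalar viscous conservation laws with boundary effect}, J. Differential Equations 133 (1997).

\bibitem{LY} T.-P.~Liu and S.-H.~Yu, \emph{Propagation of a stationary shock layer in the presence of a boundary}, Arch. Rational Mech. Anal. 139 (1997).

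\bibitem{M} H.~Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982).

\bibitem{N} K.~Nishihara, \emph{Boundary effect on a stationary viscous shock wave for scalar viscous conservation laws}, J. Math. Anal. Appl. 255 (2001).

\bibitem{S} D.~Serre, \emph{$L^1$-stability of nonlinear waves in scalar conservation laws}, in Handbook of Differential Equations: Evolutionary Equations, Vol.~I, North-Holland, 2004.

\bibitem{Ts} L.-C.~Tsai, \emph{Viscous shock propagation with boundary effect}, Bull. Inst. Math. Acad. Sin. (N.S.) 6 (2011).

\bibitem{Y} Y.~Yuan, \emph{Nonlinear effects of incoming time-periodic boundary conditions on shock waves for scalar conservation laws}, arXiv:2510.26153.

\end{thebibliography}

\end{document}
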